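\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,dsfont,stmaryrd,cite}
\usepackage{algorithm,algorithmic}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sim}{\textsc{Sim}}

\begin{document}
\title{Explicit Coordination Codes of Near-Optimal Blocklength\\ via Adaptive Polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct explicit coordination codes for two-node networks that are almost as short as random codes. For arbitrary finite alphabets, any point of the strong coordination capacity region, and any $\alpha>0$, our codes operate within $\delta$ of that point with variational distance $\epsilon$ as soon as the blocklength satisfies $N\geq c\,\delta^{-2-\alpha}\log(1/\epsilon)$. They use $O(N\log N\log^2(2/\delta))$ arithmetic operations. In particular, the error decays exponentially in $N$ at any fixed gap. The exponent $2$ cannot be lowered in general. Earlier polar codes for strong coordination have a subexponential error bound and no quantified gap. We obtain the same trade-off for empirical coordination without any common or local randomness. We also give a polynomial-time channel resolvability code that attains the second-order rate of random coding.
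\end{abstract}

\section{Introduction}

Two nodes are coordinated when their actions follow a prescribed joint distribution, either as a histogram (empirical coordination) or as a random sequence (strong coordination). The communication and common randomness needed for this purpose were determined in \cite{CPC,Cuff}. Random coding approaches these limits quickly: a gap $\delta$ and an error $\epsilon$ call for a blocklength of order $\delta^{-2}\log(1/\epsilon)$; see \cite{Cuff,COS} for finite-length analyses. The codebooks, however, have exponential size.

Chou, Bloch, and Kliewer \cite[Theorems 5--7]{CBK} showed that polar codes achieve channel resolvability and both coordination regions, for alphabets of prime size. Their codes chain $k$ blocks of length $n$, and their error bounds have the form $\mathrm{poly}(k,n)\,2^{-\Omega(n^\beta)}$ with $\beta<1/2$. The optimal rates are reached by letting $n$ and then $k$ grow, at an unspecified speed. The approach has since been carried over to noisy links \cite{OVK} and to multiple access resolvability \cite{SC}. With unlimited common randomness, quasi-linear channel simulators are known to be optimal to first order \cite{PolarSim,SoftBinary,RPK}. For symmetric channels, a reduction to rejection-sampled linear codes gives a small redundancy in \emph{expected} length \cite{ZL}, again with unlimited common randomness and at a computational cost that depends on decoding those codes. We know of no polynomial-time code for general strong coordination whose blocklength comes close to that of random coding.

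This paper provides one. For blocklength $N$, target error $2^{-t}$ with $1\leq t\leq N$, and fixed $\alpha\in(0,1/2)$, put
\[
\Delta\triangleq N^{1/2+\alpha}\,t^{1/2-\alpha}.
\]
Our contributions are the following.
\begin{itemize}
\item \emph{Strong coordination} (Theorem~\ref{thm:strong}, the main result). For any Markov chain $X\to V\to Y$ on finite alphabets, an explicit quasi-linear code has error $2^{-t}$ and uses $NI(X;V)$ message bits, $NI(V;Y|X)$ common random bits, and $NH(Y|V)$ local random bits, each up to $O(\Delta)$. An excess of order $\sqrt{Nt}$ is unavoidable in general (Proposition~\ref{prop:conv}).
\item \emph{Empirical coordination} (Theorem~\ref{thm:emp}). The same excess $O(\Delta)$ is attained by a code that uses no randomness.
\item \emph{Channel resolvability} (Theorem~\ref{thm:res}). An explicit polynomial-time code meets the information-spectrum bound of random coding \cite{HV,Hayashi} up to $O(\log^2N)$ bits. It is second-order optimal on the channels specified in Remark~\ref{rem:res}. A deterministic rule for selecting the exponentially many codewords one by one was proposed in \cite{TW}.
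\end{itemize}

The coordination codes rest on two mechanisms. The first is an exact channel simulator that needs no code construction. It draws its polarization kernels from the common randomness, and the encoder prunes the polarization tree according to the posteriors that it actually sees. The second is a way to recover, by hashing, all the common randomness that the actions do not reveal. This makes the kernels almost free. Recovery runs over blocks of geometrically varying lengths, so its cost is only a polylogarithmic multiple of the overhead of one block.

\begin{rem}
Several ingredients come from earlier work. That large kernels bring the scaling exponent close to $2$ was shown for channel coding in \cite{FHMV,GRY,WD}, and for lossy compression in \cite{Wang}. Lemma~\ref{lem:step} adapts their one-step analysis. In those works a good kernel is selected in advance for each synthetic channel, or shown to exist, and the error bounds are subexponential. Pruning according to channel parameters appears in \cite{WDprune}, and sending corrections to shared random bits appears in \cite{PolarSim}. Our treatment of general alphabets is Gallager's mapping \cite{Gallager}. Randomness recycling is the central idea of \cite{CBK} and is done by hashing in \cite{IZ,SC}. Section~\ref{sec:res} adapts the generator of Nisan and Zuckerman \cite{NZ}.
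\end{rem}

Section~\ref{sec:not} fixes notation and Section~\ref{sec:rev} recalls the problems and three tools. Section~\ref{sec:res} treats channel resolvability and is independent of what follows it. Section~\ref{sec:sim} builds the simulator, which Sections~\ref{sec:emp} and~\ref{sec:strong} apply to empirical and strong coordination. Section~\ref{sec:conc} concludes.

\section{Notation}\label{sec:not}

We write $\llbracket a,b\rrbracket$ for a range of integers and $X^{1:N}$ for a sequence, and we index blocks by subscripts. Logarithms have base $2$, and $\V(p,q)\triangleq\sum_x|p(x)-q(x)|$. The target distribution and its i.i.d.\ extensions are both denoted by $q$. Alphabets are finite, and symbols of probability zero are discarded. The information density $\imath(x;y)\triangleq\log\frac{q(y|x)}{q(y)}$ is additive over sequences. The constants $c,c_0,c_1,\dots$ and those hidden in $O(\cdot)$ depend only on $q$ and $\alpha$, and $c$ may change from one use to the next.

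For integers $1\leq t\leq N$, define
\[
\tau\triangleq t+3\lceil\log N\rceil+c_0,\qquad L\triangleq\log(2+N/\tau),\qquad \Lambda\triangleq\tau L^2(N/\tau)^{(1+\alpha)/2}.
\]
The integer $c_0$ is large enough that the error bounds $O(N^32^{-\tau})$ obtained below are at most $2^{-t}$. Since $\log N\leq t\log(2N/t)$, we have $\tau=O(t\log(2N/t))$. Also $L=O(\log(2N/t))$ and $\Delta=t(N/t)^{1/2+\alpha}$, so that
\begin{equation}\label{eq:absorb}
L^3\Lambda+L^2\tau+\sqrt{N\tau}=O(\Delta).
\end{equation}
Two standard tail bounds are used repeatedly.
\begin{itemize}
\item[(H)] A sum of $m$ independent variables, each bounded by a constant, is within $c\sqrt{m\tau}$ of its mean except with probability $2^{-\tau}$ (Hoeffding).
\item[(C)] A sum of independent $[0,1]$-valued variables whose mean is at most $r/6$ reaches $r$ with probability at most $2^{-r}$ (Chernoff).
\end{itemize}

A code is \emph{explicit} if its maps are computed from $(q,\alpha,N,t)$ with no advice and no search for a good code. Operation counts charge unit cost for exact arithmetic and comparisons. For rational $q$, all the probabilities we compute are rationals of polynomial size, so our algorithms also run in polynomial time in the bit model. Entropies serve only to set lengths, and accuracy $1/N$ suffices for them.

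\section{Review of Coordination, Resolvability, and Extraction}\label{sec:rev}

\subsection{Coordination and Resolvability}

\begin{defn}
In a coordination code for $q_{XY}$, Node~1 observes $X^{1:N}\sim q$ and sends a message of fixed length to Node~2, which outputs $\widetilde Y^{1:N}$. The nodes may use common and local uniform bits independent of $X^{1:N}$. Let $\widetilde p$ be the induced distribution and $T$ the joint histogram of $(X^{1:N},\widetilde Y^{1:N})$. Strong coordination requires $\V(\widetilde p_{X^{1:N}Y^{1:N}},q_{X^{1:N}Y^{1:N}})\to0$. Empirical coordination requires $\V(T,q_{XY})\to0$ in probability.
\end{defn}

\begin{thm}[\cite{CPC,Cuff}]\label{thm:region}
The optimal message rate for empirical coordination is $I(X;Y)$. The capacity region for strong coordination consists of the message and common randomness rates $(R,R_0)$ such that $R\geq I(X;V)$ and $R+R_0\geq I(XY;V)$ for some finite $V$ with $X\to V\to Y$.
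\end{thm}

\begin{defn}
A resolvability code for $q_Xq_{Y|X}$ is a deterministic map from uniform bits to $\mathcal X^N$. Its error is $\V(\widetilde p_{Y^{1:N}},q_{Y^{1:N}})$, where $\widetilde p_{Y^{1:N}}$ is the distribution that it induces at the output of the memoryless channel $q_{Y|X}$.
\end{defn}

\subsection{Extraction and Sampling}

A random map $h$ to $\{0,1\}^n$ is two-universal if any two distinct inputs collide with probability at most $2^{-n}$. For inputs of $n'\geq n$ bits we use the Toeplitz map $h_Z$, which is specified by a string $Z$ of $2n'$ uniform bits and evaluated in $O(n'\log n')$ operations. The next two lemmas are forms of the leftover hash lemma \cite{HILL} and of the interval algorithm \cite{HH}. They are proved in Appendix~\ref{app:tools}.

\begin{lem}\label{lem:hash}
Let $B,S$ be finite random variables and $\mathcal E$ an event with $\Prb[B=b,S=s,\mathcal E]\leq2^{-\kappa}\Prb[S=s]$ for all $b,s$. Let $h$ be two-universal with $n$ output bits and independent of $(B,S,\mathcal E)$. Then the distribution of $(h(B),h,S)$ is within $2\Prb[\mathcal E^c]+2^{(n-\kappa)/2}$ of the one in which $h(B)$ is replaced by independent uniform bits.
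\end{lem}

\begin{lem}\label{lem:interval}
Let $V^{1:m}\sim q$. From $V^{1:m}$ and $\lceil mH(Y|V)+c(\sqrt{m\tau}+\tau)\rceil$ independent uniform bits, the interval algorithm computes in $O(m+\tau)$ operations a sequence that can be coupled to agree with an exact output of $q_{Y|V}$, except with probability $2^{1-\tau}$.
\end{lem}

\begin{thm}[{\cite[Theorem 1.5]{GUV}}]\label{thm:guv}
For integers $n\geq2b\geq2$ and $\tau\geq1$, there is a map $\mathrm{Ext}:\{0,1\}^n\times\{0,1\}^d\to\{0,1\}^b$ with $d=O(\log n+\tau)$, computable in time polynomial in $n$ and $\tau$, with the following property. If $\max_s\Prb[S=s]\leq2^{-2b}$ and $Z$ is uniform and independent of $S$, then $\mathrm{Ext}(S,Z)$ is within $2^{-\tau}$ of uniform.
\end{thm}

\section{Explicit Coding for Channel Resolvability}\label{sec:res}

The encoder keeps a single random string $S$ and extracts the input of every block from it. Each block output lowers the min-entropy of $S$ by about its information density. The blocks get shorter as $S$ is used up, so only the \emph{total} information density has to fit within the length of $S$.

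\subsection{Coding Scheme}

Assume $I\triangleq I(X;Y)>0$, since no randomness is needed otherwise. Fix an integer $\theta\geq NI/2$ with $\theta=O(N)$. By Lemma~\ref{lem:interval} with constant $V$, sampling $m$ symbols from $q_X$ takes $b(m)$ bits, where $2b(m)\leq c_1(m+\tau)$. Let $\eta\triangleq\min\{1/2,I/(2c_1)\}$ and $r_0\triangleq N$. Define
\[
m_i\triangleq\min\{r_{i-1},\max\{\lceil\eta r_{i-1}\rceil,\tau\}\},\qquad r_i\triangleq r_{i-1}-m_i,\qquad b_i\triangleq b(m_i)
\]
until $r_k=0$. Then $k=O(L)$ and
\begin{equation}\label{eq:bi}
2b_i\leq r_{i-1}I/2+3c_1\tau.
\end{equation}
Let $n_0\triangleq\theta+c_2k\tau$ for a large integer $c_2$, so that $n_0\geq2b_i$. Let $\mathrm{Ext}_i$ be the map of Theorem~\ref{thm:guv} for $(n_0,b_i,\tau)$. Its seed has $O(\tau)$ bits. The encoder is Algorithm~\ref{alg:res}.

\begin{algorithm}[ht]
\caption{Encoder for channel resolvability}\label{alg:res}
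\begin{algorithmic}[1]
\REQUIRE Independent uniform strings: $S$ of $n_0$ bits, and seeds $Z_1,\dots,Z_k$.
\FOR{$i=1$ to $k$}
\STATE Run the interval algorithm for $q_X$ on $\mathrm{Ext}_i(S,Z_i)$ to obtain $\widetilde X_i\in\mathcal X^{m_i}$.
\STATE Send $\widetilde X_i$ over the channel, whose output is $\widetilde Y_i$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{Scheme Analysis}

Let $G_i\triangleq\lceil\imath(\widetilde X_i;\widetilde Y_i)\rceil$ and $O_i\triangleq(\widetilde Y_i,G_i)$. All $G_i$ lie in a fixed set $\mathcal G$ of $O(N)$ integers. Let $q_i$ be the distribution that $O_i$ would have with an i.i.d.\ input. By (H), there is $c_3$ such that, for any $r$, the information density of $r$ i.i.d.\ pairs is at least $rI/2-c_3\tau$ except with probability $2^{-\tau}$. Call a history $o_{1:i-1}=(y_j,g_j)_{j<i}$ \emph{admissible} if
\[
\textstyle\sum_{j<i}g_j\leq\theta-r_{i-1}I/2+c_3\tau+k.
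\]

\begin{lem}\label{lem:resstep}
For $i\in\llbracket1,k\rrbracket$, we have $\sum_{o\ \mathrm{admissible}}\widetilde p_{O_{1:i-1}}(o)\,\V(\widetilde p_{O_i|O_{1:i-1}=o},q_i)=O(2^{-\tau})$.
\end{lem}
\begin{proof}
Fix $Z_{1:i-1}=z$. Given also $S=s$, the past inputs are determined, so $\widetilde p(o|s,z)\leq\prod_{j<i}2^{g_j}q(y_j)$. The histories with $\widetilde p(o|z)<2^{-\tau}|\mathcal G|^{-k}\prod_{j<i}q(y_j)$ have total probability at most $2^{-\tau}$. For any other admissible history,
\begin{align*}
-\log\widetilde p(s|o,z)&\stackrel{(a)}{\geq}n_0-\textstyle\sum_{j<i}g_j-\tau-k\log|\mathcal G|\\
&\stackrel{(b)}{\geq}r_{i-1}I/2+c_2k\tau-O(k\tau)\stackrel{(c)}{\geq}2b_i,
\end{align*}
where $(a)$ is Bayes' rule, $(b)$ uses admissibility and $\log|\mathcal G|=O(\tau)$, and $(c)$ follows from \eqref{eq:bi} for $c_2$ large. The seed $Z_i$ is fresh. Theorem~\ref{thm:guv} and Lemma~\ref{lem:interval} thus show that, given $(o,z)$, the input $\widetilde X_i$ is within $O(2^{-\tau})$ of i.i.d., and hence $O_i$ is within $O(2^{-\tau})$ of $q_i$. Averaging over $z$ and using the convexity of $\V$ gives the claim.
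\end{proof}

\begin{thm}\label{thm:res}
Algorithm~\ref{alg:res} is explicit, runs in polynomial time, uses $\theta+O((t+\log N)\log(2N/t))$ uniform bits, and satisfies
\[
\tfrac12\V(\widetilde p_{Y^{1:N}},q_{Y^{1:N}})\leq\Prb_q[\imath(X^{1:N};Y^{1:N})>\theta]+2^{-t}.
\]
\end{thm}
\begin{proof}
The number of bits is $n_0+O(k\tau)=\theta+O(\tau L)$. Couple $O_{1:k}$ with the ideal sequence $O'_{1:k}\sim\prod_iq_i$ one step at a time, maximally for as long as the histories agree. By Lemma~\ref{lem:resstep}, a first disagreement after an admissible history has probability $O(k2^{-\tau})$. Any other first disagreement requires some ideal history $O'_{1:i-1}$ to be inadmissible. Rounding adds at most $k$ to the sum of the information densities. So in that case either the total information density exceeds $\theta$, or that of the last $r_{i-1}$ pairs is below $r_{i-1}I/2-c_3\tau$. The second alternative has probability at most $k2^{-\tau}$ over all $i$.
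\end{proof}

\begin{rem}\label{rem:res}
By (H), error $2^{-t}$ needs only $NI+O(\sqrt{Nt})$ bits. The divergence criterion of \cite{CBK} follows at the price of a factor $O(N)$ in the error, by \cite[Appendix A]{CBK}. Next, suppose $\sigma^2\triangleq\mathrm{Var}\,\imath(X;Y)>0$, fix $\epsilon\in(0,1)$, and take $t=\lceil\log N\rceil$. By the Berry--Esseen theorem, $\frac12\V\leq\epsilon$ is reached with
\[
NI+\sigma\sqrt N\,\Phi^{-1}(1-\epsilon)+O(\log^2N)
\]
bits, where $\Phi$ is the Gaussian distribution function. If the channel has linearly independent rows and $q_X$ is capacity-achieving with full support, the first two terms are optimal among all codes \cite[Theorem 2]{WH}.
\end{rem}

\section{Adaptive Polar Coding for Channel Simulation}\label{sec:sim}

We now let Node~2 obtain an exact output $V^{1:m}$ of $q_{V|X}$, with a generous supply of common randomness. The basic task is to convey independent bits whose biases are known only to Node~1. If the bits are nearly deterministic, Node~1 sends them. If they are nearly uniform, it corrects a common random string in a few places. Otherwise the nodes apply a random linear map and recurse.

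\subsection{Coding Scheme}

A \emph{binary source} $W$ is a pair $(U,S)$ formed by a bit and finite side information. With $\pi\triangleq\Prb[U=1|S]$, define
\[
z(W)\triangleq\E\,2\sqrt{\pi(1-\pi)},\qquad\beta(W)\triangleq\E|2\pi-1|,\qquad a(W)\triangleq\min\{z(W),\beta(W)\}\leq1.
\]
Take $\ell$ independent copies of $W$ and an independent uniform invertible matrix $A\in\mathbb F_2^{\ell\times\ell}$, called a kernel. Put $\bar U^{1:\ell}\triangleq AU^{1:\ell}$. As in source polarization \cite{Arikan}, let $W_j$ be the source with bit $\bar U^j$ and side information $(S^{1:\ell},A,\bar U^{1:j-1})$. Iterating defines $W_\nu$ for every word $\nu\in\llbracket1,\ell\rrbracket^d$. The next lemma is proved in Appendix~\ref{app:step}.

\begin{lem}\label{lem:step}
There is an absolute constant $C_0$ such that, for all $W$, $\ell\geq2$, and $\gamma\in(0,1]$,
\[
\sum_{j=1}^\ell a(W_j)^\gamma\leq\frac{C_0}{\gamma}\,\ell^{1/2+\gamma}\,a(W)^\gamma.
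\]
\end{lem}

Fix $\gamma\triangleq\alpha/4$ and a constant $\ell\geq2$ with $\ell^\gamma\geq C_0/\gamma$. Then
\begin{equation}\label{eq:pot}
\sum_{\nu\in\llbracket1,\ell\rrbracket^d}a(W_\nu)^\gamma\leq\ell^{d(1/2+2\gamma)}.
\end{equation}

For $p\in[0,1]^m$, let $P_p$ be the distribution of independent bits with means $p_1,\dots,p_m$. Algorithm~\ref{alg:sim} reads two infinite tapes of uniform bits from left to right. The first is used by both nodes, and the second supplies the coins of Node~1. A kernel is drawn by reading $\ell^2$ bits at a time until they form an invertible matrix. A biased coin is tossed exactly by reading bits until one differs from the binary expansion of the bias.

\begin{algorithm}[ht]
\caption{$\Sim(p)$}\label{alg:sim}
\begin{algorithmic}[1]
\REQUIRE $p\in[0,1]^m$, known to Node~1, with $m$ a power of $\ell$.
\STATE Node~1 computes $e\triangleq\sum_j\min\{p_j,1-p_j\}$ and announces with two bits which case applies.
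\IF{$e\leq\tau$}
\STATE \emph{Open leaf.} Node~1 draws $U^{1:m}\sim P_p$ and sends it.
\ELSIF{$e\geq m/2-\tau$}
\STATE \emph{Frozen leaf.} Both nodes read $m$ common bits $B^{1:m}$. Independently for each $j$, Node~1 sets $U^j$ to its likelier value with probability $|2p_j-1|$, and to $B^j$ otherwise.
\STATE Node~1 sends the set $\{j:U^j\neq B^j\}$.
\ELSE
\STATE \emph{Split.} Cut the positions into $m/\ell$ groups of size $\ell$. Both nodes draw a fresh kernel $A_g$ for each group $g$. Write $\bar U_g\triangleq A_gU_g$ for the transform of the bits of group $g$, which are yet to be drawn.
\FOR{$j=1$ to $\ell$}
\STATE For each $g$, Node~1 computes $p'_g\triangleq P_p[\bar U_g^j=1\,|\,\bar U_g^{1:j-1}]$ by enumerating $\mathbb F_2^\ell$.
\STATE Call $\Sim(p')$, which gives $(\bar U_g^j)_g$ to both nodes.
\ENDFOR
\STATE Both nodes set $U_g\triangleq A_g^{-1}\bar U_g$.
\ENDIF
\RETURN $U^{1:m}$
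\end{algorithmic}
\end{algorithm}

A split occurs only if $m>4\tau$, so the recursion is well defined. A set of $D$ positions is sent as $D+1$ followed by the successive gaps, in Elias's code, which spends at most $2\log x+1$ bits on $x\geq1$. By concavity, this takes $O(\tau\log(2+m/\tau))$ bits when $D\leq6\tau$.

To handle a general pair $(X,V)$, let $b\triangleq\lceil L\rceil+c_4$, where $2^{-c_4}\leq\min_vq(v)$. Partition $\llbracket0,2^b-1\rrbracket$ into intervals $\mathcal I_v$ with $|\mathcal I_v|\geq\lfloor2^bq(v)\rfloor$. Extend $q$ by a \emph{label} $F$ that is uniform on $\mathcal I_V$ given $(X,V)$, and let $F_1,\dots,F_b$ be its binary digits. On input $X^{1:m}$, the \emph{simulator} calls $\Sim$ for $s=1,\dots,b$ in turn, with
\[
p_j=q(F_s=1\,|\,X^j,F^j_{1:s-1}).
\]
Both nodes then read $V^j$ from the label $F^j$.

\subsection{Scheme Analysis}

We index the recursive calls by words $\nu$ and write $p_\nu$, $U_\nu$, and $m_\nu$ for their inputs, outputs, and lengths. There are at most $2m$ possible calls. We first check that the output is exact.

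\begin{lem}\label{lem:exact}
Conditionally on everything that precedes the call, the output $U$ of $\Sim(p)$ has distribution $P_p$, and
\begin{equation}\label{eq:chain}
P_p(U)=\prod_{\text{leaves }\nu}P_{p_\nu}(U_\nu).
\end{equation}
This remains true if some calls of length at least $\ell$ are forced to split.
\end{lem}
\begin{proof}
The claim is clear at an open leaf. At a frozen leaf, the likelier value has probability $|2p_j-1|+(1-|2p_j-1|)/2=\max\{p_j,1-p_j\}$. At a split, condition on the kernels. The groups are independent under $P_p$, so the conditional distribution of $(\bar U_g^j)_g$ given the earlier components is $P_{p'}$. By induction on $m$, the $j$th call samples this distribution. Both claims follow from the chain rule and the invertibility of the kernels.
\end{proof}

In the next two lemmas, $m\geq\tau$ and $p$ lists the posteriors $\pi$ of $m$ independent copies of a binary source $W$. The first shows that few calls are made.

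\begin{lem}\label{lem:calls}
Except with probability $2m2^{-\tau}$, the number of calls is $O((m/\tau)^{1/2+2\gamma})$, uniformly in $W$.
\end{lem}
\begin{proof}
Say that $\nu$ is \emph{heavy} if $m_\nu a(W_\nu)>\tau/6$. At depth $d$ we have $m_\nu=m\ell^{-d}$, so heavy words exist only if $\ell^d<6m/\tau$. By \eqref{eq:pot}, their number at depth $d$ is at most
\[
(6m\ell^{-d}/\tau)^\gamma\,\ell^{d(1/2+2\gamma)}=(6m/\tau)^\gamma\,\ell^{d(1/2+\gamma)}.
\]
Summing over $d$ gives $O((m/\tau)^{1/2+2\gamma})$ heavy words. Every call but the first is one of the $\ell$ children of a split. It therefore suffices to show that a fixed word $\nu$ that is not heavy is split with probability at most $2^{-\tau}$.

Consider a second run, on the same input and tapes, in which all proper prefixes of $\nu$ are forced to split. If the true run reaches $\nu$, the two runs coincide up to that time. We claim that in the second run $p_\nu$ lists the posteriors of $m_\nu$ independent copies of $W_\nu$. Suppose this holds for a proper prefix $\mu$. Its kernels are fresh. By Lemma~\ref{lem:exact}, given the side information and the kernels, the outputs of its first $j-1$ children have the conditional distribution that appears in the definition of $W_{\mu j}$, independently across groups. So the claim holds for $\mu j$, and by induction for $\nu$.

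If $a(W_\nu)=z(W_\nu)$, the value $e$ computed at $\nu$ has mean at most $m_\nu z(W_\nu)\leq\tau/6$. Otherwise $m_\nu/2-e=\sum_j|p_{\nu,j}-1/2|$ has mean at most $m_\nu\beta(W_\nu)\leq\tau/6$. In either case, (C) shows that $\nu$ passes one of the two leaf tests except with probability $2^{-\tau}$.
\end{proof}

We next compare the message length with the probability of the output.

\begin{lem}\label{lem:length}
Except with probability $O(m2^{-\tau})$, the message of $\Sim(p)$ has at most
\[
m+\log P_p(U)+O\big(\omega\,(m/\tau)^{1/2+2\gamma}\big)
\]
bits, where $\omega\triangleq\tau\log(2+m/\tau)$.
\end{lem}
\begin{proof}
We show that, given the past, a leaf $\nu$ sends at most $m_\nu+\log P_{p_\nu}(U_\nu)+O(\omega)$ bits except with probability $2^{1-\tau}$.

At an open leaf, the mean distance from $U_\nu$ to the likeliest sequence is $e\leq\tau$. By (C), $U_\nu$ lies in a Hamming ball $\mathcal B$ of radius $6\tau$ except with probability $2^{-\tau}$, and $\log|\mathcal B|=O(\omega)$. The points of $\mathcal B$ with probability below $2^{-\tau}/|\mathcal B|$ have total mass at most $2^{-\tau}$. Outside these two events, $-\log P_{p_\nu}(U_\nu)=O(\omega)$, while the leaf sends $m_\nu$ bits.

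At a frozen leaf, the mismatches are independent and their number has mean $m_\nu/2-e\leq\tau$. By (C), the leaf sends $O(\omega)$ bits except with probability $2^{-\tau}$. Moreover, the sequences with probability below $2^{-m_\nu-\tau}$ have total mass at most $2^{-\tau}$. Outside them, $m_\nu+\log P_{p_\nu}(U_\nu)\geq-\tau$.

Take a union bound over all words and add over the leaves, using $\sum_\nu m_\nu=m$ and \eqref{eq:chain}. Lemma~\ref{lem:calls} bounds the number of $O(\omega)$ terms and of two-bit announcements.
\end{proof}

\begin{thm}\label{thm:sim}
Let $m$ be a power of $\ell$ with $\tau\leq m\leq N$, and let $X^{1:m}\sim q$. The simulator gives both nodes a sequence $V^{1:m}$ such that $(X^{1:m},V^{1:m})\sim q$ exactly. There is an even integer $K=O(L^2)$ such that, except with probability $O(Lm2^{-\tau})$, the simulator sends at most $mI(X;V)+c\Lambda$ bits and reads at most $Km/2$ bits of each tape. In that case it performs $O(L^2m)$ operations.
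\end{thm}
\begin{proof}
By Lemma~\ref{lem:exact} and induction on $s$, the pairs $(X^j,F^j_{1:s})$ are i.i.d.\ according to $q$. This proves exactness. It also shows that Lemma~\ref{lem:length} applies to the $s$th call, for the source with bit $F_s$ and side information $(X,F_{1:s-1})$. Except with probability $O(Lm2^{-\tau})$, the total length is thus at most
\begin{align*}
\sum_{j=1}^m\big(b+\log q(F^j|X^j)\big)+O(\Lambda)
&\stackrel{(a)}{=}\sum_{j=1}^m\log\frac{2^bq(V^j|X^j)}{|\mathcal I_{V^j}|}+O(\Lambda)\\
&\stackrel{(b)}{\leq}\imath(X^{1:m};V^{1:m})+O(m2^{-b})+O(\Lambda)\\
&\stackrel{(c)}{\leq}mI(X;V)+O(\Lambda),
\end{align*}
where $(a)$ uses the definition of $F$, $(b)$ uses $|\mathcal I_v|\geq2^bq(v)-1$ and $2^bq(v)\geq2$, and $(c)$ uses (H), $m2^{-b}\leq\tau$, and $\tau\leq\sqrt{m\tau}\leq\Lambda$.

Each of the $b=O(L)$ recursions has depth $O(L)$, and the lengths of the calls at one depth add up to at most $m$. Hence there are at most $n=O(L^2m)$ kernels and coins to draw, where we take $n\geq\tau$. Each attempt reads at most $\ell^2$ bits and succeeds with conditional probability at least $1/4$. By Chernoff's bound, $16n$ attempts suffice except with probability $\exp(-9n/8)\leq2^{-\tau}$. The frozen leaves read at most $bm$ further bits. Each depth costs $O(m)$ operations apart from these attempts, since $\ell$ is constant.
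\end{proof}

The \emph{truncated simulator} uses the two halves of a string $C$ of $Km$ common bits as its tapes, and pads its message to $\lfloor mI(X;V)+c\Lambda\rfloor$ bits. If a tape or the message budget runs out, Node~1 sends zeros. Node~2 outputs a default sequence whenever it cannot decode. Both nodes are then deterministic given $C$. If $C$ is uniform and we extend it to infinite tapes by independent bits, the truncated and exact simulators agree except with probability $O(Lm2^{-\tau})$.

\section{Polar Coding for Empirical Coordination}\label{sec:emp}

Here the nodes manufacture their own common randomness. They keep a shared string $\Pi$, the \emph{pool}, which is initialized from a few source symbols. The actions of each block carry about $I(X;Y)$ bits of entropy per symbol given the pool. Hashing them enlarges the pool, which permits a longer next block.

\subsection{Coding Scheme}

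Assume $I\triangleq I(X;Y)>0$ and use the simulator with $V=Y$. Write actions with $w\triangleq\lceil\log|\mathcal Y|\rceil$ bits each, and let $K'\triangleq K+2w$. By (H), there is an integer $c_5\geq\max\{1,4/I\}$ such that, for all $m\geq c_5\tau$,
\begin{equation}\label{eq:c5}
\Prb_q[\imath(X^{1:m};Y^{1:m})<mI/2+2\tau]\leq2^{-\tau}.
\end{equation}
Von Neumann's procedure reads source symbols in pairs $(x,x')$ and outputs $\mathds1\{x<x'\}$ whenever $x\neq x'$, for a fixed order on $\mathcal X$. From $O(K\tau)$ symbols it yields $K'\ell c_5\tau$ bits except with probability $2^{-\tau}$, and on success these bits are uniform. The code is Algorithm~\ref{alg:emp}.

\begin{algorithm}[ht]
\caption{Empirical coordination}\label{alg:emp}
\begin{algorithmic}[1]
\STATE Node~1 extracts $K'\ell c_5\tau$ bits from the first $O(K\tau)$ symbols (zeros on failure) and sends them. They form $\Pi$.
\WHILE{the number $r$ of unprocessed symbols is at least $\ell c_5\tau$}
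\STATE Let $m$ be the largest power of $\ell$ not exceeding $\min\{|\Pi|/K',r\}$.
\STATE Read disjoint strings $C$ and $Z$ of $Km$ and $2wm$ bits from $\Pi$, without removing them.
\STATE Run the truncated simulator with $C$ on the next $m$ symbols. Node~2 outputs $\widetilde Y^{1:m}$, which Node~1 also computes.
\STATE Both nodes append the $\lfloor mI/2\rfloor$ bits $h_Z(\widetilde Y^{1:m})$ to $\Pi$.
\ENDWHILE
\STATE Node~2 outputs a fixed action at all positions outside these blocks.
\end{algorithmic}
\end{algorithm}

\subsection{Scheme Analysis}

The block lengths are deterministic and at least $c_5\tau$. The pool is always independent of the source symbols not yet read.

\begin{lem}\label{lem:grow}
If the pool is uniform before a block of length $m$, then it is within $O(Lm2^{-\tau})$ of uniform after that block.
\end{lem}
\begin{proof}
Replace the truncated simulator by the exact one, at a cost of $O(Lm2^{-\tau})$, and write $X,Y$ for the two blocks. Let $\kappa\triangleq mI/2+2\tau$ and $\mathcal E\triangleq\{\imath(X;Y)\geq\kappa\}$. On $\mathcal E$ we have $q(x)\leq2^{-\kappa}q(x|y)$. Since $C$ is independent of $X$, for every value $u$ of $C$,
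\[
\Prb[Y=y,C=u,\mathcal E]\leq\Prb[C=u]\sum_{x:\,\imath(x;y)\geq\kappa}q(x)\leq2^{-\kappa}\Prb[C=u].
\]
By Lemma~\ref{lem:hash} and \eqref{eq:c5}, $(h_Z(Y),Z,C)$ is within $3\cdot2^{-\tau}$ of uniform. The rest of the pool is uniform and independent of it.
\end{proof}

\begin{thm}\label{thm:emp}
For every $q_{XY}$, $\alpha\in(0,1/2)$, and $1\leq t\leq N$, there is an explicit code with no common or local randomness that sends $NI(X;Y)+O(\Delta)$ bits and satisfies
\[
\Prb[\V(T,q_{XY})>c\Delta/N]\leq2^{-t}.
\]
It performs $O(N\log(2N)+N\log^2(2N/t))$ operations.
\end{thm}
\begin{proof}
If $I=0$, Node~2 outputs a fixed sequence in which each $y$ occurs $Nq(y)\pm1$ times, and (H) gives the claim. If $N$ is too small for the first step of Algorithm~\ref{alg:emp}, then $N=O(\Delta)$ by \eqref{eq:absorb} and the claim is trivial. Otherwise use Algorithm~\ref{alg:emp}.

A block with $|\Pi|/K'\leq r$ multiplies $|\Pi|$ by at least $1+I/(4\ell K')$. This happens $O(K'L)$ times, because $|\Pi|/K'$ starts above $\tau$ and $r\leq N$. Any other block multiplies $r$ by at most $1-1/\ell$, which happens $O(L)$ times. So there are $k=O(L^3)$ blocks, and the message has $NI+O(k\Lambda+K\tau)$ bits.

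By Lemma~\ref{lem:grow} and the triangle inequality, the pool stays within $O(LN2^{-\tau})$ of uniform. By Theorem~\ref{thm:sim}, each block taken alone is then within $O(LN2^{-\tau})$ of i.i.d. Apply (H) and a union bound over the $k\leq N$ blocks. Except with probability $O(N^32^{-\tau})$, the count of every pair $(x,y)$ in every block is within $O(\Lambda)$ of $mq(x,y)$. Only $O(K\tau)$ positions lie outside the blocks. Hence $N\,\V(T,q_{XY})=O(k\Lambda+K\tau)$, and \eqref{eq:absorb} gives both bounds. Simulation costs $O(L^2N)$ operations and hashing costs $O(N\log(2N))$.
\end{proof}

\section{Polar Coding for Strong Coordination}\label{sec:strong}

The pool now starts as the common randomness, and it must stay independent of all past actions. A block of length $m$ borrows $3Km$ bits, far more than the optimal rate allows. However, its actions reveal only about $mI(V;Y|X)$ bits about them, and the rest can be returned. The blocks shrink with the pool.

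\subsection{Coding Scheme}

Fix $q_{XVY}$ with $X\to V\to Y$ and assume for now that $J\triangleq I(V;Y|X)>0$. The variable $\log\frac{q(Y|V)}{q(Y|X)}$ is bounded and has mean $H(Y|X)-H(Y|V)=J$. By (H), there is $c_6$ such that $\theta(m)\triangleq\lceil mJ+c_6\sqrt{m\tau}\rceil$ satisfies
\begin{equation}\label{eq:leak}
\Prb_q\big[q(Y^{1:m}|V^{1:m})>2^{\theta(m)}q(Y^{1:m}|X^{1:m})\big]\leq2^{-\tau}.
\end{equation}
Let $\lambda(m)\triangleq\theta(m)+2\tau$. Increasing $K$ by a constant, we may assume that $K\geq J$ and that $\lambda(m)<Km$ for all $m\geq\tau$.

Put $r_0\triangleq N$. As long as $Jr_{i-1}\geq3K\ell\tau$, let $m_i$ be the largest power of $\ell$ not exceeding $Jr_{i-1}/(3K)$, and let $r_i\triangleq r_{i-1}-m_i$. Then $\tau\leq m_i\leq r_{i-1}$, and each step multiplies $r_{i-1}$ by at most $1-J/(3K\ell)$. The process therefore stops after $k\geq0$ blocks, with
\begin{equation}\label{eq:k}
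k=O(L^3),\qquad r_k=O(L^2\tau).
\end{equation}
The code is Algorithm~\ref{alg:strong}. Block $i$ shortens the pool by $\lambda(m_i)\geq m_iJ$ bits. So the pool has at least $r_{i-1}J\geq3Km_i$ bits before block $i$, as required.

\begin{algorithm}[ht]
\caption{Strong coordination}\label{alg:strong}
\begin{algorithmic}[1]
\REQUIRE A pool of $\sum_{i=1}^k\lambda(m_i)+\lceil r_kJ\rceil$ common uniform bits.
\FOR{$i=1$ to $k$}
\STATE Both nodes remove strings $C_i$ and $Z_i$ of $Km_i$ and $2Km_i$ bits from the pool.
\STATE They run the truncated simulator for $q_{XV}$ with $C_i$ on the next $m_i$ symbols $X_i$. Node~2 obtains $\widetilde V_i$.
\STATE Node~2 computes $\widetilde Y_i$ from $\widetilde V_i$ by the interval algorithm for $q_{Y|V}$, with fresh local bits.
\STATE Both nodes put back $Z_i$ and the $Km_i-\lambda(m_i)$ bits $h_{Z_i}(C_i)$.
\ENDFOR
\STATE Node~1 sends the last $r_k$ symbols uncompressed, and Node~2 applies the interval algorithm for $q_{Y|X}$ to them.
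\end{algorithmic}
\end{algorithm}

\subsection{Scheme Analysis}

Let $\Pi_i$ be the pool after block $i$. It is a function of the initial pool $\Pi_0$ alone, so the nodes always agree on it. We first analyze a single block.

\begin{lem}\label{lem:recycle}
If $\Pi_{i-1}$ is uniform, then the distribution of $(X_i,\widetilde Y_i,\Pi_i)$ is within $O(Lm_i2^{-\tau})$ of the product of $q$ and the uniform distribution.
\end{lem}
\begin{proof}
Drop the index $i$. Replace the truncated simulator by the exact one, on tapes that extend $C$, and replace the interval algorithm by the exact channel $q_{Y|V}$. By Theorem~\ref{thm:sim} and Lemma~\ref{lem:interval}, this costs $O(Lm2^{-\tau})$. The blocks $(X,V,Y)$ now have distribution $q$. Moreover, $C$ is independent of $X$, and $Y$ depends on $(C,X,V)$ only through $V$.

Let $\mathcal E$ be the event $q(Y|V)\leq2^{\theta(m)}q(Y|X)$. For every value $u$ of $C$,
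\begin{align*}
\Prb[C=u,X=x,Y=y,\mathcal E]
&=2^{-Km}q(x)\sum_v\Prb[V=v|X=x,C=u]\,q(y|v)\,\mathds1\{q(y|v)\leq2^{\theta(m)}q(y|x)\}\\
&\leq2^{-(Km-\theta(m))}q(x,y).
\end{align*}
Apply Lemma~\ref{lem:hash} with $B=C$, $S=(X,Y)$, $\kappa=Km-\theta(m)$, and $n=\kappa-2\tau$. By \eqref{eq:leak}, $(h_Z(C),Z)$ is uniform and independent of $(X,Y)$ up to distance $3\cdot2^{-\tau}$. The unused part of the pool is uniform and independent of all these variables.
\end{proof}

The approximation also holds jointly over the blocks.

\begin{lem}\label{lem:joint}
Algorithm~\ref{alg:strong} satisfies $\V(\widetilde p_{X^{1:N}Y^{1:N}},q_{X^{1:N}Y^{1:N}})=O(LN2^{-\tau})$.
\end{lem}
\begin{proof}
Let $\epsilon_i$ be the distance from the distribution of $(X_{1:i},\widetilde Y_{1:i},\Pi_i)$ to the product of $q$ and the uniform distribution. Then $\epsilon_0=0$. Block $i$ applies a fixed Markov kernel to $\Pi_{i-1}$, because its source symbols and local bits are fresh. Data processing, the triangle inequality, and Lemma~\ref{lem:recycle} give $\epsilon_i\leq\epsilon_{i-1}+O(Lm_i2^{-\tau})$. The last $r_k$ positions are independent of the others and add $O(2^{-\tau})$ by Lemma~\ref{lem:interval}.
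\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:strong}
Let $X\to V\to Y$ have any distribution $q$ on finite alphabets, and let $\alpha\in(0,1/2)$. For all integers $1\leq t\leq N$, with $\Delta=N^{1/2+\alpha}t^{1/2-\alpha}$, there is an explicit coordination code such that
\[
\V(\widetilde p_{X^{1:N}Y^{1:N}},q_{X^{1:N}Y^{1:N}})\leq2^{-t}.
\]
It uses at most
\begin{itemize}
\item $NI(X;V)+O(\Delta)$ message bits,
\item $NI(V;Y|X)+O(\Delta)$ common uniform bits,
\item $NH(Y|V)+O(\Delta)$ local uniform bits at Node~2, and none at Node~1.
\end{itemize}
Each node performs $O(N\log(2N)\log^2(2N/t))$ operations.
\end{thm}
\begin{proof}
Suppose $J>0$ and use Algorithm~\ref{alg:strong}. Lemma~\ref{lem:joint} gives the error bound. By Theorem~\ref{thm:sim}, the definition of $\lambda$, and Lemma~\ref{lem:interval}, block $i$ consumes $m_iI(X;V)$, $m_iJ$, and $m_iH(Y|V)$ bits of the three resources, each up to $O(\Lambda)$. The last positions account for $O(r_k+\tau)$ bits of each. By \eqref{eq:k} and \eqref{eq:absorb}, each total excess is $O(L^3\Lambda+L^2\tau)=O(\Delta)$. The cost is dominated by hashing, which takes $\sum_iO(Km_i\log(Km_i))=O(L^2N\log(2N))$ operations.

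Suppose now $J=0$. Then $q(\cdot|x)=q(\cdot|v)$ as distributions on $\mathcal Y$ whenever $q(x,v)>0$. The random distribution $\Theta\triangleq q_{Y|X}(\cdot|X)$ is therefore a function of $X$ and also a function of $V$. Hence $H(\Theta)\leq I(X;V)$ and $H(Y|\Theta)=H(Y|V)$. Node~1 sends $\Theta^{1:N}$ by arithmetic coding. By (H), $NH(\Theta)+O(\sqrt{N\tau})$ bits suffice except with probability $2^{-\tau}$. Node~2 applies Lemma~\ref{lem:interval} to $q_{Y|\Theta}$, and \eqref{eq:absorb} concludes the proof.
\end{proof}

\begin{cor}\label{cor:main}
Let $(R,R_0)$ lie in the strong coordination capacity region, and let $\alpha'>0$. There is a constant $c'$ such that, for all $\delta,\epsilon\in(0,1/2]$ and all $N\geq c'\delta^{-2-\alpha'}\log(1/\epsilon)$, an explicit code has rates at most $(R+\delta,R_0+\delta)$ and error at most $\epsilon$. It performs $O(N\log N\log^2(2/\delta))$ operations.
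\end{cor}
\begin{proof}
Take $V$ from Theorem~\ref{thm:region}. Node~1 draws $\lfloor N\max\{J-R_0,0\}\rfloor$ of the common bits locally and sends them. Since $I(X;V)+J=I(XY;V)$, both rates are then within $c\Delta/N$ of being at most $(R,R_0)$, where we take $c\geq1$. Choose $\alpha$ with $2/(1-2\alpha)=2+\alpha'$ and let $t\triangleq\lfloor N(\delta/c)^{2+\alpha'}\rfloor$. Then $c\Delta/N\leq\delta$. For $c'$ large, $t\geq\log(1/\epsilon)$ and $\log(2N/t)=O(\log(2/\delta))$.
\end{proof}

For $V=Y$, the message length in Theorem~\ref{thm:strong} is optimal up to the factor $(N/t)^\alpha$ in the excess. This follows from a standard information-spectrum argument, which we include for completeness.

\begin{prop}\label{prop:conv}
Suppose $\sigma^2\triangleq\mathrm{Var}\,\imath(X;Y)>0$. There is $c_7>0$ such that, for $4\leq t\leq c_7N$, every code with strong coordination error at most $2^{-t}$ sends at least $NI(X;Y)+c_7\sqrt{Nt}$ bits. This holds whatever its complexity and its amount of randomness.
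\end{prop}
\begin{proof}
Let the message have $n$ bits, and let $\bar q$ be the output distribution of Node~2 when the message is replaced by an independent uniform one. Then $\widetilde p(x,y)\leq2^nq(x)\bar q(y)$ for all sequences $x,y$. The set $\mathcal F\triangleq\{q(y|x)\geq2^{n+1}\bar q(y)\}$ satisfies $\widetilde p(\mathcal F)\leq q(\mathcal F)/2$, so $q(\mathcal F)\leq\V(\widetilde p,q)\leq2^{-t}$. Also $\Prb_q[\bar q(Y^{1:N})>2^tq(Y^{1:N})]\leq2^{-t}$. Therefore
\[
\Prb_q[\imath(X^{1:N};Y^{1:N})\geq n+1+t]\leq2^{1-t}.
\]
Cut the positions into $k\triangleq\lfloor t/2\rfloor-1$ segments of length at least $\lfloor N/k\rfloor$, which is large when $c_7$ is small. By the central limit theorem, the information density of each segment exceeds its mean by $\frac\sigma2\sqrt{\lfloor N/k\rfloor}$ with probability at least $1/4$. All segments do so with probability at least $4^{-k}>2^{1-t}$. Hence $n+1+t>NI(X;Y)+\frac\sigma2k\sqrt{\lfloor N/k\rfloor}$, which gives the claim for $c_7$ small.
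\end{proof}

\section{Concluding Remarks}\label{sec:conc}

We have shown that explicit quasi-linear codes achieve both coordination regions with a blocklength within a factor $\delta^{-\alpha}$ of that of random coding, for errors ranging from constant to exponentially small. All random bits are counted, including those that define the kernels. Applied to an optimal test channel, Theorem~\ref{thm:emp} also gives deterministic lossy source codes with the same trade-off.

Some limitations remain. The kernel size $\ell$ is very large for small $\alpha$, and the constant in the running time is exponential in $\ell$, so the codes are not practical as they stand. The quasi-linear bounds count arithmetic operations, and we claim only polynomial bit complexity. Proposition~\ref{prop:conv} concerns only the message length at the minimum communication rate. Finally, we do not know whether polynomial-time coordination codes can remove the factor $(N/t)^\alpha$, as Theorem~\ref{thm:res} does for resolvability.

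\appendices
\section{Proofs of Lemmas~\ref{lem:hash} and~\ref{lem:interval}}\label{app:tools}

For Lemma~\ref{lem:hash}, fix $s$ and let $\mu(b)\triangleq\Prb[B=b,\mathcal E|S=s]$, with total mass $|\mu|\leq1$. Two-universality gives
\[
\E_h\sum_v\big(\mu(h^{-1}(v))-2^{-n}|\mu|\big)^2\leq\sum_b\mu(b)^2\leq2^{-\kappa}.
\]
By the Cauchy--Schwarz inequality, the corresponding sum of absolute values has mean at most $2^{(n-\kappa)/2}$. The mass outside $\mathcal E$ adds at most $2\Prb[\mathcal E^c]$ after averaging over $s$.

For Lemma~\ref{lem:interval}, given $v^{1:m}$, partition $[0,1)$ in lexicographic order into intervals of lengths $q(y^{1:m}|v^{1:m})$. The interval containing a given point is found by one rescaling per symbol. A uniform point yields an exact channel output, and the algorithm uses that point truncated to its first $r$ bits. The two outputs differ only if the point is within $2^{-r}$ of the left end of its interval. At most $2^{r-\tau}$ intervals have length at least $2^{\tau-r}$. A difference thus has probability at most $2^{-\tau}+\Prb[q(Y^{1:m}|V^{1:m})<2^{\tau-r}]$, and (H) bounds the last term by $2^{-\tau}$.

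\section{Proof of Lemma~\ref{lem:step}}\label{app:step}

All constants in this appendix are absolute. Write $z,\beta,a$ for the parameters of $W$, write $P$ for the distribution of $(U^{1:\ell},S^{1:\ell})$, and let $|d|$ be the Hamming weight of $d$. For $d\neq0$, both $Ad$ and $A^{\mathsf T}d$ are uniform on the nonzero vectors.

\emph{Case 1: $a\leq1/\ell$.} Here $(1+a)^\ell-1\leq2\ell a$. Suppose first that $a=z$. By subadditivity of the square root,
\begin{align*}
z(W_j)&\leq\E_A\sum_{d:\,(Ad)^{1:j}=(0,\dots,0,1)}\ \sum_{u,s}\sqrt{P(u,s)P(u+d,s)}\\
&=\frac{2^{\ell-j}}{2^\ell-1}\sum_{d\neq0}z^{|d|}\ \leq\ 2^{1-j}\cdot2\ell a.
\end{align*}
Suppose next that $a=\beta$. For $w\in\mathbb F_2^{j-1}$, let $\bar w\triangleq(w,1,0,\dots,0)\in\mathbb F_2^\ell$. Expanding the indicator of $\bar U^{1:j-1}=v$ in characters gives
\begin{align*}
\beta(W_j)&=\E\sum_v\Big|\E\big[(-1)^{\bar U^j}\mathds1\{\bar U^{1:j-1}=v\}\,\big|\,S^{1:\ell},A\big]\Big|\\
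&\leq\E\sum_w\Big|\E\big[(-1)^{\langle A^{\mathsf T}\bar w,\,U^{1:\ell}\rangle}\,\big|\,S^{1:\ell},A\big]\Big|\\
&=\frac{2^{j-1}}{2^\ell-1}\sum_{d\neq0}\beta^{|d|}\ \leq\ 2^{j-\ell}\cdot2\ell a.
\end{align*}
In both situations, $\sum_ja(W_j)^\gamma\leq(2\ell a)^\gamma/(1-2^{-\gamma})\leq4\gamma^{-1}\ell^\gamma a^\gamma$.

\emph{Case 2: $a>1/\ell$.} Now $\ell^\gamma a^\gamma>1$, so it suffices to prove $\sum_ja(W_j)^\gamma=O(\sqrt\ell/\gamma)$. Let $H\triangleq H(U|S)$ and $\Gamma\triangleq-\log P(U^{1:\ell}|S^{1:\ell})$. The variable $\Gamma$ has mean $\ell H$. It is a sum of $\ell$ independent nonnegative terms, each of which exceeds $x$ with probability at most $2^{1-x}$. Bernstein's inequality for subexponential variables gives
\[
\Prb[|\Gamma-\ell H|\geq r]\leq\rho(r)\triangleq2\exp(-cr^2/\ell),\qquad0\leq r\leq\ell.
\]
Fix $j$ and take $r\triangleq|j-\ell H|/2$.

If $j\geq\ell H$, list the at most $2^{j-r}$ vectors $u$ with $P(u|S^{1:\ell})\geq2^{-\ell H-r}$. Guess $U^{1:\ell}$ to be a listed vector consistent with $\bar U^{1:j-1}$. A given wrong vector is consistent with probability at most $2^{1-j}$, so the guess fails with probability at most $\rho(r)+2^{1-r}$. This also bounds the optimal error probability $\E\min\{\pi,1-\pi\}$ of the source $W_j$. By Jensen's inequality, $z(W_j)\leq2\sqrt{\rho(r)+2^{1-r}}$.

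If $j<\ell H$, apply Lemma~\ref{lem:hash} to the two-universal map $u\mapsto(Au)^{1:j}$, with $\kappa=j+r$ and $\mathcal E=\{\Gamma\geq\kappa\}$. It shows that $\bar U^{1:j}$ is within $2\rho(r)+2^{-r/2}$ of being uniform and independent of $(S^{1:\ell},A)$. By the triangle inequality, this distance is at least $\beta(W_j)$.

Since $r\leq\ell$, both bounds give $a(W_j)=O(\exp(-c(j-\ell H)^2/\ell))$. The sum of the $\gamma$th powers is thus $O(1+\sqrt{\ell/\gamma})=O(\sqrt\ell/\gamma)$. \hfill$\blacksquare$

\end{document}
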